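# Spectral Form Factor Resonances of an Interacting Sound Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quadratic hydrodynamics, a sound mode on a ring enhances the spectral form factor (SFF) at every rational multiple $m/n$ of its transit time. In one dimension the quadratic theory is unstable and flows to the Kardar–Parisi–Zhang (KPZ) class, and the fate of these resonances was left open. We determine it for the totally asymmetric exclusion process, the standard lattice model of a nonlinear chiral sound mode. We prove that every rational resonance of the total return probability survives, with logarithmic height proportional to $n^{-5/3}LT^{-2/3}$, and that there are no other peaks on this scale. We obtain the exact amplitude and the full line shape, which is the free energy of a two-band Fermi gas. The results hold for all times $1\ll T\ll (L/\log L)^{3/2}$.

## 1 Introduction

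Slow modes delay the onset of random matrix statistics in a chaotic many-body system. In the hydrodynamic theory of Winer and Swingle [1], the ramp of the SFF is multiplied by the total return probability (TRP) of the slow variables. Floquet circuits with a conserved charge have the same structure [2].

In [3], Winer and Swingle applied this theory to sound. On a ring of length $L$, a mode with velocity $c$ and damping $\Gamma k^2$ produces a peak whenever $cT/L$ is a reduced fraction $m/n$. Each chirality contributes

$$
\log Z_{\rm enh}\approx n^{-3/2}\,\zeta(3/2)\,\frac{L}{\sqrt{4\pi\Gamma T}},\tag{1}
$$

a version of the "Stars over Babylon" function. They also pointed out that this pattern belongs to an unstable fixed point. Nonlinearities drive one-dimensional sound to the KPZ class [4, 5], which also appears on chiral edges [6] and in chaotic quantum circuits [7]. They therefore asked for the TRP of a chiral mode obeying the noisy Burgers equation. They argued that the integer peaks plausibly survive, and left the fractional peaks undecided because the nonlinearity mixes wavelengths.

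We solve this problem in a lattice regularization, without any expansion in the coupling.

### 1.1 Summary of Results and Plan of the Paper

In the totally asymmetric simple exclusion process (TASEP), $N$ particles on a ring of $L$ sites hop to the right at unit rate onto empty sites. If $M$ is the generator, the TRP is

$$
Z(T)=\operatorname{Tr}e^{TM}.\tag{2}
$$

We keep $\rho=N/L$ in a compact subset of $(0,1)$. The susceptibility, the sound velocity, the KPZ length, and the number of KPZ lengths in the ring are

$$
\chi=\rho(1-\rho),\qquad c=1-2\rho,\qquad \xi(t)=2\chi^{1/3}t^{2/3},\qquad \lambda=L/\xi(T).\tag{3}
$$

The line shape is built from a dispersion relation $\epsilon_x(p_x)$, parametrized by $b\ge0$:

$$
r=\sqrt{x^2+b^2/3},\qquad p_x=2(r-x)b,\qquad \epsilon_x=\tfrac23(r-x)(2r+x)^2 .\tag{4}
$$

Both $p_x$ and $\epsilon_x$ are nonnegative and increase with $b$. Define

$$
F_x(\nu)=\frac1\pi\int_0^\infty\log(1+\nu e^{-\epsilon_x})\,dp_x,\qquad
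G_x(\nu)=F_x(\nu)+F_{-x}(1/\nu),\qquad \Phi(x)=\min_{\nu>0}G_x(\nu).\tag{5}
$$

**Main result.** Consider any sequence of systems with

$$
T\to\infty,\qquad \lambda/\log L\to\infty .\tag{6}
$$

*(i) Near a resonance.* Suppose that $n$ is fixed, that the integer $m=m(L)$ is coprime to $n$, and that

$$
\frac{ncT-mL}{\xi(nT)}\to x\in\mathbb R .\tag{7}
$$

Then

$$
\boxed{\;\log Z(T)=n^{-5/3}\,\frac{L}{\xi(T)}\,\big(\Phi(x)+o(1)\big).\;}\tag{8}
$$

*(ii) Away from all resonances.* If $\operatorname{dist}(jcT,L\mathbb Z)/T^{2/3}\to\infty$ for every fixed $j\ge1$, then

$$
\log Z(T)\le o(\lambda).\tag{9}
$$

Every sequence obeying (6) has a subsequence of one of these two types.

The function $\Phi$ is positive, even, and strictly decreasing in $|x|$. It satisfies

$$
\Phi(0)=\frac{4(1-2^{-2/3})\,\zeta(5/3)}{3^{1/3}\,\Gamma(1/3)}\approx0.8135,\qquad
\Phi(x)\sim\sqrt{\frac2\pi}\,\frac{e^{-2|x|^3/3}}{|x|}\quad(|x|\to\infty).\tag{10}
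$$

In particular, fix $\rho\neq\frac12$ and $\alpha>0$, and set $T=\alpha L/|c|$. Then

$$
\lim_{L\to\infty}\frac{\max(\log Z,0)}{\lambda}=
\begin{cases}\Phi(0)\,n^{-5/3}&\alpha=m/n\text{ in lowest terms},\\ 0&\alpha\text{ irrational}.\end{cases}\tag{11}
$$

So the Stars survive, with $n^{-3/2}$ replaced by $n^{-5/3}$.

Section 2 derives an exact formula for the trace and a sum rule that reduces the problem to special times. Section 3 locates the peaks, and Section 4 computes their shape and completes the proof. Appendix A proves the properties of $\Phi$. Appendix B gives a Floquet ensemble whose SFF tends to $T\,Z(T)$.

### 1.2 Review of the Exclusion Process on a Ring

The Bethe ansatz for TASEP gives the $L^{-3/2}$ spectral gap [8] and the large deviations of the current [9]. Prolhac [10] and Baik and Liu [11] expressed finite-time distributions as contour integrals of sums over subsets of Bethe roots, organized as particle-hole excitations. We use that idea. The change of variables near each rational is in the spirit of the circle method [12].

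The closest earlier work on (2) is Prolhac's [13]. He found the Taylor series of $L^{-1}\log Z$ at $T=0$ and observed oscillations at finite times. He also derived a density of eigenvalues $E$ near zero of the form $\exp[\text{const}\cdot L\,|\operatorname{Re}E/L|^{2/5}]$. That suggests the scale $LT^{-2/3}$. It does not determine the trace, because the eigenvalues are complex and the resonances come from their phases.

Below, constants in $O(\cdot)$ and $\lesssim$ depend only on $n$, $x$ and the allowed range of $\rho$. By (6), any power of $L$ is $e^{o(\lambda)}$.

## 2 The Exact Return Probability

A closed trajectory crosses every bond the same number of times, say $\ell$. Let $Z_\ell$ be the contribution of these trajectories to $Z$. If $M_\gamma$ is $M$ with its off-diagonal entries multiplied by $e^\gamma$, then

$$
\operatorname{Tr}e^{TM_\gamma}=\sum_{\ell\ge0}e^{\gamma L\ell}Z_\ell(T).\tag{12}
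$$

The escape rate from any configuration is at most $N$. Rescaling the $L\ell$ jump times therefore gives

$$
Z_\ell(T)=T^{L\ell}\int_0^N e^{-Ts}\,\mathfrak m_\ell(ds)\tag{13}
$$

for a positive measure $\mathfrak m_\ell$ independent of $T$.

### 2.1 The Trace as a Contour Integral

Write $u=w+\rho$, so that $w(1+w)=u(u+c)-\chi$, and let

$$
f(w)=\Big(\frac{-w}{\rho}\Big)^{N}\Big(\frac{1+w}{1-\rho}\Big)^{L-N},\qquad d\log f=\frac{Lu\,dw}{w(1+w)} .\tag{14}
$$

For $z\neq0,1$ the equation $f(w)=z$ has $L$ simple roots. For a set $S=\{w_1,\dots,w_N\}$ of them, define

$$
E_S=\sum_{w\in S}w,\qquad e^{L\gamma_S}=(-1)^{N-1}B\prod_{w\in S}\frac{1+w}{w},\tag{15}
$$

where $B=(-\rho)^N(1-\rho)^{L-N}z$ is the common value of $w^N(1+w)^{L-N}$.

With $\gamma=\gamma_S$, the Bethe vector

$$
\Psi(x_1,\dots,x_N)=\det\Big[\Big(\frac{e^\gamma}{1+w_j}\Big)^{x_i}\Big(\frac{1+w_j}{w_j}\Big)^{i}\Big]_{i,j}\tag{16}
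$$

satisfies $M_\gamma\Psi=E_S\Psi$. Indeed, it solves the free hopping equation with eigenvalue $E_S$. The exclusion condition $e^\gamma\Psi(..,x,x,..)=\Psi(..,x,x+1,..)$ holds because the difference of the two sides is a determinant with two proportional rows. Periodicity is the second equation in (15).

We need completeness only at large $|e^\gamma|$, where it is elementary. Let $w(\beta)=\beta+O(1)$ be the analytic solution of $w^N(1+w)^{L-N}=\beta^L$ near infinity. Choose $N$ distinct solutions $\omega_j$ of $\omega^L=(-1)^{N-1}$ and take $w_j=w(\omega_j\beta)$. Then

$$
e^\gamma=\beta\prod_j(1+1/w_j)^{1/L}=\beta+O(1)
$$

is an invertible function of $\beta$ near infinity, and $\Psi\to\det[\omega_j^{-x_i}]$. These $\binom LN$ Slater determinants form a basis. Hence so do the Bethe vectors for large $|e^\gamma|$.

Equation (14) gives $z\partial_zw=w(1+w)/(Lu)$, and so

$$
J_S:=z\partial_z(L\gamma_S)=1-\frac1L\sum_{w\in S}\frac1u,\qquad z\partial_zE_S=\chi J_S+\frac{E_S}{L}.\tag{17}
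$$

Now extract $Z_\ell$ from (12) by integrating $e^\gamma$ around a large circle, and change variables to $\beta$ in each term. The result is

$$
Z_\ell(T)=\oint\frac{dz}{2\pi iz}\sum_{|S|=N}J_SW_S,\qquad W_S=e^{TE_S-\ell L\gamma_S}.\tag{18}
$$

The sum is single valued in $z$. It is $O(|z-1|^{-1/2})$ near $z=1$, so that singularity is removable. Any circle around the origin may therefore be used.

### 2.2 A Sum Rule

Let $Y_\ell(T)$ be the integral (18) without the factor $J_S$. By (17),

$$
z\partial_zW_S=\big[(\chi T-\ell)J_S+TE_S/L\big]W_S .
$$

Summing over $S$ and integrating gives

$$
T\,\partial_TY_\ell(T)=L(\ell-\chi T)\,Z_\ell(T).\tag{19}
$$

Since $Z_\ell\ge0$, the function $Y_\ell$ rises until $T_\ell=\ell/\chi$ and falls afterwards.

For $\ell\ge1$, a large circle shows that $Y_\ell(0)=0$. On a small circle, let $S_0$ be the set of the $N$ roots near $0$, and label its quantities by a subscript $0$. Then $W_0$ is analytic at $z=0$ with value $1$, while every other $E_S$ is near a negative integer. Thus $Y_\ell(\infty)=1$, and

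$$
\int_0^\infty L\,|\ell-\chi t|\,Z_\ell(t)\,\frac{dt}{t}=2Y_\ell(T_\ell)-1 .\tag{20}
$$

By (13), $Z_\ell(t)\ge e^{-1}Z_\ell(T)$ on $[T,T+1/L]$. Restricting (20) to this interval gives

$$
Z_\ell(T)\lesssim LT\,Y_\ell(T_\ell)\qquad(T\ge1,\ \ell\ge1).\tag{21}
$$

Sharp estimates of the oscillatory integral are therefore needed only at the times $T_\ell$.

### 2.3 The Fermi Sea and Its Excitations

The curve $|f|=1$ is a figure eight with its node at $u=0$. Its right petal surrounds $w=0$ and its left petal surrounds $w=-1$. For $|z|<1$, the set $S_0$ consists of the roots inside the right petal.

The petals are separated by the curve

$$
\Sigma:\quad 1+w=\frac{\sin((1-\rho)\psi)}{\sin\psi}\,e^{i\rho\psi},\qquad-\pi<\psi<\pi .
$$

On it $f=e^{La(\psi)}$ and $\operatorname{Im}w=v(\psi)$, where

$$
a=\rho\log\frac{\sin\rho\psi}{\rho\sin\psi}+(1-\rho)\log\frac{\sin((1-\rho)\psi)}{(1-\rho)\sin\psi},\qquad v=\frac{\sin(\rho\psi)\sin((1-\rho)\psi)}{\sin\psi}.
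$$

The Taylor series of $a$ in $\psi^2$ has positive coefficients and begins with $\chi\psi^2/2$. Expanding at $\psi=0$ and $\psi=\pi$ shows that $|v'-\chi|\lesssim\psi^2e^{2a}$.

We have $L\gamma_0=\rho^{-1}\sum_{S_0}\log(1+w)$, because both sides vanish at $z=0$ and have the same derivative. The function $1-z/f$ vanishes on $S_0$ and has a pole of order $N$ at $w=0$. Apply the argument principle on the right petal, integrate by parts, and open the contour onto $\Sigma$. This gives

$$
L\gamma_0=\frac1\pi\int_0^\pi\log(1-ze^{-La})\,d\psi,\qquad
E_0-\chi L\gamma_0=\frac1\pi\int_0^\pi\log(1-ze^{-La})\,(v'-\chi)\,d\psi .\tag{22}
$$

These formulas are a form of the Derrida–Lebowitz solution [9]. At $T=T_\ell$ they imply

$$
\log W_0=T(E_0-\chi L\gamma_0)=O(TL^{-3/2})=o(1)\qquad(|z|\le1).\tag{23}
$$

To sum over the other sets $S$, put $\Delta=\chi-\ell/T$ and

$$
g(w)=\Big(\frac{-(1-\rho)w}{\rho(1+w)}\Big)^{\ell}e^{Tu},\qquad d\log g=\frac TL\Big(u+c-\frac\Delta u\Big)\,d\log f .\tag{24}
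$$

Then $W_S=C_0z^{-\ell}\prod_{S}g$, with $C_0$ independent of $S$ and $z$. Introduce

$$
\Pi(z,\mu)=C_0z^{-\ell}\mu^N\prod_{f(w)=z}\Big(1+\frac g\mu\Big),\qquad
\mathcal J(z,\mu)=1-\frac1L\sum_{f(w)=z}\frac1u\,\frac{g}{g+\mu}.\tag{25}
$$

Both $\Pi$ and $\Pi\mathcal J$ are holomorphic for $z,\mu\ne0$. The constant term in $\mu$ selects $|S|=N$, so

$$
Y_\ell=\langle\Pi\rangle,\qquad Z_\ell=\langle\Pi\mathcal J\rangle,\tag{26}
$$

where the brackets average over the phases of $z$ and $\mu$. For $|z|\le1$ we can factor out the sea:

$$
\Pi=W_0\prod_w(1+y_w),\qquad \mathcal J=J_0+\frac1L\sum_w\frac{\pm1}{u}\,\frac{y_w}{1+y_w},\qquad y_w=\big(\mu/g(w)\big)^{\pm1}.\tag{27}
$$

Upper signs refer to the right petal and lower signs to the left petal.

### 2.4 Atypical Currents

We next show that, for a large constant $K$,

$$
\sum_{|\ell-\chi T|>KT^{3/5}}Z_\ell(T)\le e^{o(\lambda)} .\tag{28}
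$$

Set $\delta=T^{-2/5}$. By (6), eventually $L\delta\ge L^{2/5}$.

*Large currents.* The vector (16) is nonzero, since at $x_i=i$ it is a Vandermonde determinant. Because $0$ is a simple eigenvalue of $M$, it follows that $E_0(z)$ is the Perron eigenvalue of $M_{\gamma_0(z)}$ for small real $z$. Real analyticity extends this to all $z\le0$, with $E_0$ and $\gamma_0$ given by (22).

Take $z=-e^{L\delta}$. The range $a<\delta/2$ in (22) gives $L\gamma_0\gtrsim L\delta^{3/2}$. Splitting the second integral at $a=2\delta$ gives $E_0-\chi L\gamma_0\lesssim L\delta^{5/2}$. By (12), the terms with $\ell>\chi T+KT^{3/5}$ sum to at most

$$
2^L\exp\big[T(E_0-\chi L\gamma_0)-KT^{3/5}L\gamma_0\big]\le2^Le^{CL-KL/C}.
$$

This is less than $1$ for large $K$.

*Small currents.* Here $\Delta\ge\delta$. Take $|z|=e^{-L\delta}$. The roots lie on two ovals, on which $|u|\gtrsim\sqrt\delta$. The inner real points $u_-<0<u_+$ of the ovals satisfy $u_\pm^2\sim2\chi\delta\le\delta/2$.

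Since $\operatorname{Im}(u-\Delta/u)$ has the sign of $\operatorname{Im}u$, equation (24) shows that $|g|$ increases from left to right along each oval. Across the gap between them,

$$
\log\Big|\frac{g(u_+)}{g(u_-)}\Big|=T\int_{u_-}^{u_+}\frac{\Delta-u^2}{|w|(1+w)}\,du\gtrsim T^{2/5}.
$$

We can thus choose $|\mu|$ so that every $|y_w|\le e^{-T^{2/5}/C}$. Equation (22) gives $\log W_0=O(T|z|)=o(1)$. Therefore

$$
\sum_S|W_S|\le|W_0|\prod_w(1+|y_w|)\le 2\exp\big(Le^{-T^{2/5}/C}\big)=e^{o(\lambda)}.
$$

Also $|J_S|\lesssim T^{1/5}$, and there are at most $T$ values of $\ell$. This proves (28).

## 3 Babylon with Interactions

In this section and in Sections 4.1–4.3 we take $T=T_\ell$, so that $\Delta=0$. Unless stated otherwise, $|z|=|\mu|=1$.

### 3.1 Scaling Near the Node

Parametrize each petal counterclockwise by $f=e^{iLk}$, with $k=0$ at the node. The range is $|k|\le\pi\rho$ on the right and $|k|\le\pi(1-\rho)$ on the left. The roots are spaced by $2\pi/L$ in $k$. We have $|u|\asymp|k|^{1/2}$, and $u^2\sim-2i\chi k$ near the node.

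Equation (24) now reads $d\log g=iT(u+c)\,dk$, so $d\log|g|=-T\operatorname{Im}u\,dk$. Hence $|y_w|$ decreases monotonically away from the node on all four half petals, and

$$
|y_w|\le e^{-T|k|^{3/2}/C},\qquad \sum_w|y_w|\lesssim\lambda .\tag{29}
$$

In case (i), the slowly varying combinations are

$$
h=g^nf^{-m},\qquad \nu=-(-\mu)^nz^{-m},\qquad\text{for which}\quad(-y_w)^n=-(\nu/h)^{\pm1}.\tag{30}
$$

They obey $d\log h=(nTu+ncT-mL)\,d\log f/L$. Put $\lambda_n=n^{-5/3}\lambda$ and $u=\sigma U$, where $\sigma=(\chi/nT)^{1/3}$. Uniformly for bounded $U$,

$$
\log h\to-\Theta_x(U),\qquad \frac{\log f}{n\lambda_n}\to-U^2,\qquad \Theta_x(U)=\frac{U^3}{3}+xU^2 .\tag{31}
$$

The right petal tends to the rays $\arg U=\pm\pi/4$. The reflection $U\to-U$ turns formulas for the left petal into those for the right petal, with $(x,\nu)$ replaced by $(-x,1/\nu)$.

Let $\mathcal H_x$ be the hyperbola $U_x(b)=r-x+ib$, $b\in\mathbb R$, with $r$ as in (4). On it $\Theta_x=-\epsilon_x$ and $\operatorname{Im}U^2=p_x$. For $|\nu|\le1$ it follows that

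$$
F_x(\nu)=\int_{\mathcal H_x}\log(1+\nu e^{\Theta_x})\,\frac{d(U^2)}{2\pi i}=-\sum_{j\ge1}\frac{(-\nu)^j}{j^{5/3}}\,\phi(j^{1/3}x),\tag{32}
$$

where

$$
\phi(x)=\int_{\mathcal H_x}e^{\Theta_x}\,\frac{d(U^2)}{2\pi i}=-2e^{2x^3/3}\big[\mathrm{Ai}'(x^2)+x\,\mathrm{Ai}(x^2)\big].
$$

Up to reflection, $\phi$ is the $3/2$-stable "map-Airy" density, and integration along $\mathcal H_x$ is a representation of Zolotarev's type [14].

### 3.2 Interference Between Roots

Let $D(z)=1+L^{-1}\sum_w|u|^{-1}$. Its average over $z$ is bounded, since $|k|^{-1/2}$ is integrable. We claim that, uniformly on the torus,

$$
|\Pi|+\frac{|\Pi\mathcal J|}{D(z)}\le
\begin{cases}\exp\big[\lambda_n\operatorname{Re}G_x(\nu)+o(\lambda)\big]&\text{in case (i)},\\ \exp[o(\lambda)]&\text{in case (ii)}.\end{cases}\tag{33}
$$

Fix $0<\kappa<1$. For $|y|\le1$ and $0<s<1$ we have $\partial_s\log|1+sy|\le|y|$. Hence

$$
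|1+y|\le|1+\kappa y|\,e^{(1-\kappa)|y|}.
$$

The right side is at least $1-\kappa$, so this also bounds the products with one factor omitted that occur in $\Pi\mathcal J$. By (23) and (29), the logarithm of the left side of (33) is at most

$$
-\operatorname{Re}\sum_{j\ge1}\frac{\kappa^j}{j}\sum_w(-y_w)^j+C(1-\kappa)\lambda+O_\kappa(1).
$$

Each inner sum is $O(\lambda)$, so we may take the limit term by term.

On either petal, $y_w^j$ is the plane wave $e^{\mp ijcTk}$ times an envelope. The envelope has total variation at most $\int jT|u|\,|y_w|^j\,dk=O(1)$. Summation by parts then bounds the sum over roots by $CL/\operatorname{dist}(jcT,L\mathbb Z)$. This is $o(\lambda)$ for every $j$ in case (ii), and for every $j$ not divisible by $n$ in case (i).

For $j=nj'$ in case (i), the summand on the right petal is $(-\nu/h)^{j'}$, which itself has bounded variation. Replacing the sum by an integral and using (29) and (31) gives

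$$
\sum_{\rm right}h^{-j'}=\oint h^{-j'}\frac{d\log f}{2\pi i}+O(1)=n\lambda_n\big[j'^{-2/3}\phi(j'^{1/3}x)+o(1)\big].
$$

By (32), the right petal contributes $\lambda_nF_x(\kappa^n\nu)$, and likewise the left contributes $\lambda_nF_{-x}(\kappa^n/\nu)$. The functions $F_{\pm x}$ are continuous on the closed unit disc, so letting $\kappa\to1$ proves (33).

In case (ii) we conclude that $Y_\ell(T_\ell)\le e^{o(\lambda)}$.

## 4 The Height and Shape of the Peaks

We now work in case (i), where cancellations in (26) must be controlled. If $|\arg\nu|\ge2\pi/3$, then $|1+s\nu^{\pm1}|\le1$ for $0\le s\le1$, so $\operatorname{Re}G_x(\nu)\le0$. By (33), this part of the torus contributes at most $e^{o(\lambda)}$. It remains to treat the arc $|\arg\nu|\le2\pi/3$.

### 4.1 A Dispersion Relation

We will need the following inequality. There is an $\eta=\eta(x)>0$ such that, for $\nu$ on the arc,

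$$
e^{-\Theta_x(U)}=-\nu\ \text{ and }\ \operatorname{Re}U^2\le0
\quad\Longrightarrow\quad
-\operatorname{Re}U^2\ge\max(\operatorname{Re}G_x(\nu),0)+2\eta .\tag{34}
$$

To prove it, note that $\Theta_x(U)=it$ with $t$ real and $|t|\ge\pi/3$. The point $U$ is not real, and by conjugation we may assume $\operatorname{Im}U>0$. Then $\operatorname{Im}(\Theta_x/U^2)=\operatorname{Im}U/3>0$ forces $t<0$.

So $U$ lies in the region where $\operatorname{Im}U>0$ and $\operatorname{Im}\Theta_x<0$. This region is bounded by the curves $U_x(b)$ and $-\overline{U_{-x}(b)}$, $b\ge0$, and by the real segment between them. The map $\Theta_x$ from this region to the lower half plane is proper and has no critical points, so it is a conformal bijection.

As a function of $\Theta_x$, the ratio $U^2/\Theta_x=3/(U+3x)$ is $O(|\Theta_x|^{-1/3})$. Its imaginary part equals $-p_x/\epsilon_x$ at $\Theta_x=-\epsilon_x$, equals $-p_{-x}/\epsilon_{-x}$ at $\Theta_x=\epsilon_{-x}$, and vanishes on the rest of the real axis. The Poisson formula and an integration by parts give

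$$
-\operatorname{Re}U^2=\frac1\pi\sum_{\pm x}\int\frac{t^2\,p\,d\epsilon}{\epsilon(\epsilon^2+t^2)}
=\frac1\pi\sum_{\pm x}\int\log\frac{|\epsilon+it|}{\epsilon}\,dp,\tag{35}
$$

where the sum is over the two bands. This is bounded below by a positive constant when $|t|\ge\pi/3$. Moreover,

$$
|1+\nu^{\pm1}e^{-\epsilon}|=|\epsilon+it|\,\Big|\int_0^1e^{-s(\epsilon+it)}ds\Big|\le\frac{|\epsilon+it|}{\epsilon}\,(1-e^{-\epsilon}).
$$

Taking logarithms and integrating gives $\operatorname{Re}G_x(\nu)\le-\operatorname{Re}U^2+G_x(-1)$. Since $G_x(-1)<0$, (34) follows.

### 4.2 Averaging Over the Fast Phase

The substitution $(z,\mu)\to(z\tau^n,\mu\tau^m)$ leaves $\nu$ fixed. We first average over $|\tau|=1$. Put $A=\max(\operatorname{Re}G_x(\nu),0)+\eta$. We claim that every factor $1+g/\mu$ in (25) is uniformly bounded away from zero on the annulus

$$
1\le|\tau|\le e^{\lambda_nA}.
$$

Suppose not. Along a subsequence there are then points $w$ with $h(w)/\nu\to-1$ and $0\le\log|f(w)|\le n\lambda_nA$. Follow the curve of constant $\arg f$ from $w$ to a point on the figure eight, with scaled coordinate $U_0$. Along the way $L^{-1}\log f$ changes by $O(T^{-2/3})$. By (14), $U^2$ changes by $O(1)$, and so $\log h$ changes by $O(1+|U_0|)$. But $\big|\log|h|\big|\gtrsim|U_0|^3$ at the endpoint, by (29). Hence $U$ stays bounded. By (31), any limit point solves $e^{-\Theta_x(U)}=-\nu$ with $0\le-\operatorname{Re}U^2\le A$. This contradicts (34).

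On $|\tau|=1$ we have $|y_w|\le1$, so (27) shows that $\Pi$ has winding number zero. Thus $\log\Pi$ and $\mathcal J$ are holomorphic on the annulus. Split their Laurent series in $\tau$ into constant, positive and negative parts:

$$
\log\Pi=\mathcal G+P_++P_-,\qquad\mathcal J=\mathcal K+\mathcal J_++\mathcal J_- .
$$

On the outer circle $|u|\gtrsim T^{-1/3}$, so $\mathcal J=O(T^{1/3})$. There we also have

$$
\tau\partial_\tau\log\Pi=mN-n\ell+\frac1L\sum_w\frac{g}{g+\mu}\,(nTu+ncT-mL)=O(T).
$$

Cauchy's estimates give $|P_+|+|\mathcal J_+|\lesssim Te^{-\lambda_nA}$ on $|\tau|=1$. By (33), dropping the positive parts changes the averages of $\Pi$ and $\Pi\mathcal J$ by at most $e^{-\eta\lambda_n+o(\lambda)}$. Once they are dropped, only nonpositive powers of $\tau$ remain, and the averages are exactly $e^{\mathcal G}$ and $\mathcal Ke^{\mathcal G}$.

The constant terms can be computed from (27). At fixed $z\tau^n$, the variable $\mu\tau^m$ runs through all its rotations by $n$th roots of unity, because $\gcd(m,n)=1$. Averaging over $z$ turns a sum over roots into $\oint d\log f/2\pi i$. Finally, $\log W_0$ and $J_0$ average to their values at $z=0$, which vanish. Therefore

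$$
\mathcal G(\nu)=\frac1n\sum_\pm\oint_\pm\log\big(1+(\nu/h)^{\pm1}\big)\frac{d\log f}{2\pi i},\qquad
\mathcal K(\nu)=\sum_\pm\pm\oint_\pm\frac{1}{1+(h/\nu)^{\pm1}}\,\frac{dw}{2\pi i\,w(1+w)},\tag{36}
$$

with the integrals taken around the two petals. We have reduced (26) to

$$
Z_\ell(T_\ell)=\int_{-2\pi i/3}^{2\pi i/3}\frac{d\theta}{2\pi i}\,\mathcal K(e^\theta)\,e^{\mathcal G(e^\theta)}+O(e^{o(\lambda)}).\tag{37}
$$

The same formula without $\mathcal K$ holds for $Y_\ell(T_\ell)$.

### 4.3 The Saddle Point

The saddle of (37) is generally off the unit circle, so we first continue (36) in $\nu$. In a large disc $|U|\le R$, replace the right petal by $\mathcal H_x$, joined to the petal by arcs of $|U|=R$.

By the maximum principle, $\operatorname{Re}\Theta_x<0$ on the limiting swept region except at $U=0$. For $\nu$ on the arc and large $L$, the function $\nu/h$ therefore avoids $(-\infty,-1]$ there, and the deformation is allowed. On the new contour, $1/h$ is either within $o(1)$ of $[0,1]$ or has modulus at most $e^{-R^3/C}$. We treat the left petal in the same way.

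Given a compact subset of $\mathbb C\setminus(-\infty,0]$, a large enough $R$ thus continues (36) analytically to it. By (29), (31) and dominated convergence, uniformly on that set,

$$
\frac{\mathcal G(\nu)}{\lambda_n}\to G_x(\nu),\qquad
\frac\chi\sigma\,\mathcal K(\nu)\to\frac1\pi\sum_\pm\int_0^\infty\frac{db}{1+\nu^{\mp1}e^{\epsilon_{\pm x}}}.\tag{38}
$$

The second limit is strictly positive for $\nu>0$.

For real $\theta$, the function $G_x(e^\theta)$ has positive second derivative and diverges at both ends. Let $\theta_*$ be its minimizer. Then $\mathcal G(e^\theta)$ has a real nondegenerate critical point $\theta_L\to\theta_*$. Deform the contour in (37) into the vertical segment through $\theta_L$ and two horizontal segments at $\operatorname{Im}\theta=\pm2\pi/3$.

On a vertical segment, (5) shows that $\operatorname{Re}G_x$ decreases strictly with $|\operatorname{Im}\theta|$. For the horizontal segments, suppose $\theta_*\ge0$, the other case being symmetric. When $0\le\operatorname{Re}\theta\le\theta_*$ we have

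$$
\operatorname{Re}F_{-x}(e^{-\theta})\le0,\qquad\operatorname{Re}F_x(e^\theta)\le F_x(e^{\theta_*})<\Phi(x).
$$

So the saddle dominates. Since $\Phi(x)>0$, it also dominates the error in (37). Laplace's method gives $e^{\mathcal G(e^{\theta_L})}$ times a positive prefactor, of order $\lambda^{-1/2}$ for $Y_\ell$ and $T^{-1/3}\lambda^{-1/2}$ for $Z_\ell$. Hence

$$
\log Y_\ell(T_\ell)=\lambda_n\Phi(x)+o(\lambda),\qquad\log Z_\ell(T_\ell)=\lambda_n\Phi(x)+o(\lambda).\tag{39}
$$

### 4.4 Returning to General Times

Now let $T$ be any sequence obeying (6). If $|\ell-\chi T|\le KT^{3/5}$, then $T_\ell-T=o(T^{2/3})$. So $T_\ell$ is of the same type as $T$, with the same $n$ and $x$ in case (i). Equations (21) and (28) give

$$
Z(T)\le e^{o(\lambda)}+CLT^2\max_{|\ell-\chi T|\le KT^{3/5}}Y_\ell(T_\ell).
$$

Together with (33) and (39), this proves (9) and the upper bound in (8).

For the lower bound, let $\ell$ be the integer nearest to $\chi T$, and put $T'=2T_\ell-T$. The Cauchy–Schwarz inequality applied to (13) gives

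$$
Z_\ell(T_\ell)^2\le\Big(\frac{T_\ell^2}{TT'}\Big)^{L\ell}Z_\ell(T)\,Z_\ell(T').
$$

The prefactor is $e^{O(L/T)}=e^{o(\lambda)}$. Bounding $Z_\ell(T')$ by (21) and using (39), we find

$$
\log Z(T)\ge\log Z_\ell(T)\ge\lambda_n\Phi(x)-o(\lambda).
$$

This completes the proof of (8). ∎

## 5 Discussion and Outlook

In this model the KPZ nonlinearity leaves every resonance in place. At times of order $L/|c|$, it lowers the logarithmic height of the peaks from $L^{1/2}$ to $L^{1/3}$ and broadens them from $L^{1/2}$ to $L^{2/3}$. Two independent counterpropagating modes give twice (8), since $\Phi$ is even.

The exponent $5/3$ has a geometric interpretation. In the frame moving with the sound, the spacetime torus at $cT/L=m/n$ is a strip of time period $nT$ and width $L/n$. The strip contains $L/(n\,\xi(nT))=\lambda_n$ correlation lengths. With a dynamical exponent $\mathsf z$, the same count suggests $n^{-1-1/\mathsf z}$, which matches both (1) and (8).

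Winer and Swingle suggested viewing the KPZ flow as the replacement $\Gamma k^2\to\tilde\Gamma|k|^{3/2}$. Making this replacement in their product formula gives the correct exponents but the wrong line shape. Independent modes with that damping have wings decaying as $|x|^{-5/2}$, whereas the true wings decay as $e^{-2|x|^3/3}$.

Several questions remain open. Between the peaks we have only an upper bound, and we have not treated the crossover at $T\sim L^{3/2}$. We expect (8) to hold for other KPZ modes with current $j(\rho)$, using $\xi(t)=(2\chi j''^2t^2)^{1/3}$, but the proof is specific to TASEP. For a local Hamiltonian, identifying the SFF enhancement with the TRP remains the hydrodynamic proposal of [1, 3].

## Appendix A: More on the Line Shape

Positivity and evenness of $\Phi$ follow from (5). At $x=0$, symmetry and convexity put the minimum at $\nu=1$. Equation (32), with $\phi(0)=2\cdot3^{-1/3}/\Gamma(1/3)$, then gives the value in (10).

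For monotonicity, use $\phi'=4x^2\phi-2e^{2x^3/3}\mathrm{Ai}(x^2)$ in (32) and continue in $\nu$. This yields

$$
\partial_xF_x=4x^2\nu\,\partial_\nu F_x-2I_x,\qquad I_x(\nu)=\frac1\pi\int_0^\infty\log(1+\nu e^{-\epsilon_x})\,db .
$$

At the minimizer $\nu_*$ the terms proportional to $x^2$ cancel, so

$$
\Phi'(x)=2I_{-x}(1/\nu_*)-2I_x(\nu_*).
$$

Now $\epsilon_{-x}=\epsilon_x+4x^3/3$ and $p_{-x}=p_x+4xb$. At $\nu=e^{-2x^3/3}$ the two bands have equal occupation at each $b$, so $\partial_\nu G_x<0$ there when $x>0$. Thus $\nu_*>e^{-2x^3/3}$, which gives $\Phi'(x)<0$.

As $x\to+\infty$, the Airy asymptotics give

$$
\phi(x)\sim\frac{x^{-5/2}}{4\sqrt\pi},\qquad\phi(-x)\sim2\sqrt{\frac x\pi}\,e^{-4x^3/3}.
$$

For $\nu$ within a fixed factor of $\sqrt{\phi(-x)/\phi(x)}$, both $\nu e^{-\epsilon_x}$ and $\nu^{-1}e^{-\epsilon_{-x}}$ tend to zero uniformly. In this range $G_x\sim\nu\phi(x)+\phi(-x)/\nu$, and convexity in $\log\nu$ places the minimum inside it. Therefore $\Phi(x)\sim2\sqrt{\phi(x)\phi(-x)}$, which is the second formula in (10).

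## Appendix B: A Floquet System with This Form Factor

The following construction uses the large-$q$ mechanism of [2, 15]. The matrix $P=e^M$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutations of the configurations $X$. Add an internal label $a=1,\dots,q$, and assign permutations $\pi_a$ with frequencies tending to these convex weights. Define

$$
\mathcal U=\mathcal S\,\bigoplus_XV_X,\qquad\mathcal S|X,a\rangle=|\pi_aX,a\rangle,
$$

where the $V_X$ are independent Haar-random $q\times q$ unitaries. The blocks $\mathcal S_{X'X}$ are diagonal projectors with $q^{-1}\operatorname{tr}\mathcal S_{X'X}\to P_{X'X}$.

For an integer $T\ge1$, expand $|\operatorname{Tr}\mathcal U^T|^2$ over pairs of closed paths of configurations. The Weingarten formula [16] sums over two matchings of the $V$'s with their conjugates, one for rows and one for columns. The weight is $q^{-T}(1+o(1))$ if the matchings agree and $O(q^{-T-1})$ otherwise.

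At most $T$ internal indices remain free. When the matchings agree, all $T$ are free only if the matching is a cyclic shift. Each of the $T$ shifts contributes $\sum_{\rm paths}\prod_iP_{X_{i+1}X_i}=\operatorname{Tr}P^T$. At fixed $L$ and $T$, therefore,

$$
\lim_{q\to\infty}\overline{|\operatorname{Tr}\mathcal U^T|^2}=T\,Z(T).
$$

The operator $\mathcal U$ is not a local circuit, although the dynamics it induces on configurations is local. For this ensemble, with $q\to\infty$ taken first, (8) and (9) describe the enhancement of the ramp without any hydrodynamic assumption.
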